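\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15.5cm,22cm}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{{\mathbb C}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Lx}{{\mathcal L}}
\newcommand{\Rc}{\check R}
\newcommand{\Pb}{{\mathbf P}}
\newcommand{\Cas}{\operatorname{Cas}}
\begin{document}
\title{Diagonalizability and completeness of the Bethe ansatz for the multi-species ASEP on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the spectrum of the transfer matrix of the multi-species asymmetric simple exclusion process on a ring, for any length, any particle content and any unequal hopping rates. The eigenvalues which first appear in a given sector correspond, with multiplicities, to the solutions of one Wronskian equation. Their number is the number of permutations with a prescribed descent set. For all but finitely many ratios of the rates, we prove that the transfer matrix has simple spectrum on the whole sector, so that the Markov matrix is diagonalizable. This proves the simplicity conjecture of [C.\ Arita, A.\ Kuniba, K.\ Sakai, T.\ Sawabe, J.\ Phys.\ A 42 (2009) 345002]. It also proves their completeness conjecture, with the Wronskian equation as the condition that selects the Bethe roots.
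\end{abstract}

\section{Introduction}

The multi-species asymmetric simple exclusion process (ASEP) is a basic integrable model of non-equilibrium statistical mechanics. Each site of a ring of length $L\ge2$ carries one of the letters $1,\dots,N$, and neighbouring letters are exchanged as follows:
\begin{equation}
\alpha\beta\to\beta\alpha\quad\text{at rate}\quad
c_{\alpha\beta}=\begin{cases}1&\text{for }\alpha>\beta,\\ t&\text{for }\alpha<\beta.\end{cases}
\label{rates}
\end{equation}
The usual ASEP is the case $N=2$. The number $m_a\ge1$ of letters $a$ is conserved. We put $s_0=0$ and $s_a=m_1+\dots+m_a$, and label a sector by the set
\[
s=\{s_1,\dots,s_{N-1}\}\subset\{1,\dots,L-1\}.
\]
Its state space $\V_s$ has dimension $L!/(m_1!\cdots m_N!)$. The Markov matrix $H$ is the logarithmic derivative of a commuting family of transfer matrices $T$, which can be treated by the nested Bethe ansatz \cite{Sc,AB,AKSS}.

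Arita, Kuniba, Sakai and Sawabe \cite{AKSS} showed that the spectrum of a sector $s$ contains the spectrum of each sector $r\subset s$. What remains is the spectrum on a subspace $\Y_s\subset\V_s$, the genuine component. They made two conjectures for generic rates \cite[section 5.1.2]{AKSS}.
\begin{itemize}
\item[(A)] The eigenvalues of $T$ on $\V_s$ are distinct as polynomials in the spectral parameter. In particular $H$ is diagonalizable.
\item[(B)] Every eigenvalue of $T$ has the nested Bethe ansatz form. There are exactly $\dim\Y_s$ regular Bethe roots, and they give the spectrum on $\Y_s$.
\end{itemize}

For $N=2$, Brattain, Do and Saenz \cite{BDS} proved completeness of the Bethe ansatz for all but finitely many rates. For $t=1$ the matrix $H$ is symmetric and the chain is rational. Completeness for rational chains was proved by Mukhin, Tarasov and Varchenko \cite{MTV2}, and for their supersymmetric versions by Chernyak, Leurent and Volin \cite{CLV}. We know of no earlier proof of (A) or (B) for $N\ge3$. There are two difficulties when $t\ne1$. The matrix $H$ is in general not normal. Moreover, the stochastic weights put the chain at a resonant twist, where some Bethe roots go to zero or infinity.

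In this paper we prove (A) (Theorem \ref{th-simple}). For every $t\ne0$ which is not a root of unity, we also show that $\Y_s$ is the regular representation of the coordinate ring of a Wronskian equation (Theorem \ref{th-complete}). The description of the eigenvalues extends to $t=0$ (Corollary \ref{cor-tasep}). Thus no value $t\ge0$, $t\ne1$ is excluded from the completeness statement, which goes beyond \cite{BDS} even for $N=2$.

This gives (B) with one qualification. As in \cite{MTV2,CLV}, we select the admissible Bethe roots by the Wronskian equation. We do not prove that this condition is equivalent to the regularity condition of \cite{AKSS}.

Wronskian formulae for eigenvalues of transfer matrices, and their treatment by the Pl\"ucker and Jacobi identities, are taken from \cite{KLWZ,Ts} (see also \cite{PS,LT}, and \cite{PM} for the functional Bethe ansatz of the usual ASEP). The strategy of identifying a space of states with a coordinate ring, and then deducing simplicity from a Hermitian form, is due to \cite{MTV1,MTV2}. Three further steps make it work here.
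\begin{itemize}
\item The resonance is described by a Richardson variety of ribbon shape.
\item Each $\Y_s$ has a suitable Hermitian form when $t$ lies on an arc of the unit circle.
\item The spectra of different $\Y_r$ are separated by means of a theorem of Karp and Purbhoo \cite{KP}.
\end{itemize}

Section 2 recalls the transfer matrix and the sectors. Section 3 introduces the Wronskian equation and states the main theorems. In section 4 we recover the nested Bethe ansatz, and in section 5 we treat $t=0$. Section 6 contains some remaining questions. Appendices A and B collect lemmas on the affine Hecke algebra and on determinants, and the main theorems are proved in Appendix C. Unless stated otherwise, $t$ is a non-zero complex number which is not a root of unity.

\section{The transfer matrix and its sectors revisited}

Define $h|\alpha\beta\rangle=c_{\alpha\beta}(|\beta\alpha\rangle-|\alpha\beta\rangle)$ for $\alpha\neq\beta$, and $h|\alpha\alpha\rangle=0$. Let $h_i$ act as $h$ on the sites $i,i+1$. Then $H=\sum_{i\in{\mathbb Z}/L{\mathbb Z}}h_i$. The cyclic shift is $C|k_1\dots k_L\rangle=|k_Lk_1\dots k_{L-1}\rangle$. The operators
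\[
g_i=1+h_i,\qquad g_i^{-1}=1+t^{-1}h_i\qquad(1\le i<L)
\]
satisfy the braid relations and $(g_i-1)(g_i+t)=0$. Put
\begin{equation}
\Rc_i(u)=1+\frac{1-u}{1-tu}\,h_i=\frac{g_i-tu\,g_i^{-1}}{1-tu}.
\label{R}
\end{equation}
Then $\Rc_i(1)=1$ and
\begin{equation}
\Rc_i(u)\Rc_i(u^{-1})=1,\qquad
\Rc_i(u)\Rc_{i+1}(uv)\Rc_i(v)=\Rc_{i+1}(v)\Rc_i(uv)\Rc_{i+1}(u).
\label{YBE}
\end{equation}

Let $R(u)$ be $\Rc(u)$ followed by the flip of the two tensor factors. For $z\in(\C^\times)^L$ we define the transfer matrix on $\V_s$, with auxiliary space $\C^N$, by
\[
T(x|z)={\rm tr}_0\,R_{0L}(z_L/x)\cdots R_{01}(z_1/x).
\]
By \eqref{YBE} these operators commute for fixed $z$, and
\begin{equation}
\Rc_i(z_{i+1}/z_i)\,T(x|z)=T(x|\dots,z_{i+1},z_i,\dots)\,\Rc_i(z_{i+1}/z_i).
\label{exchange}
\end{equation}
The transfer matrix of the ASEP is $T(x)=T(x|1,\dots,1)$. Its entries are polynomials in $t$ and $\lambda$, where
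\begin{equation}
\lambda=\frac{x-1}{x-t},\qquad T=C\bigl(1+\lambda H+O(\lambda^2)\bigr).
\label{logder}
\end{equation}
By an eigenvalue of $T$ we mean a joint eigenvalue, regarded as a function of $x$.

For generic $z$, the relation $\Rc(1)=1$ gives
\begin{equation}
S_i:=T(z_i|z)=\Rc_{i-1}\Bigl(\frac{z_{i-1}}{z_i}\Bigr)\cdots\Rc_1\Bigl(\frac{z_1}{z_i}\Bigr)\,C\,
\Rc_{L-1}\Bigl(\frac{z_L}{z_i}\Bigr)\cdots\Rc_i\Bigl(\frac{z_{i+1}}{z_i}\Bigr).
\label{S}
\end{equation}
At $x=\infty$ the auxiliary letter can only increase along the chain, so it is constant in the trace. Hence $T(\infty|z)=\sum_{a=1}^Nt^{L-s_a}$. Put
\[
w(x)=\prod_{i=1}^L(x-z_i),\qquad \Pb(x)=w(x/t)\,T(x|z),\qquad \kappa_s=\sum_{a=1}^Nt^{-s_a}.
\]
Then $\Pb(x)$ is a polynomial of degree at most $L$, and interpolation yields
\begin{equation}
\Pb(x)=\kappa_s\,w(x)+\sum_{i=1}^Lw(z_i/t)\,S_i\prod_{j\ne i}\frac{x-z_j}{z_i-z_j}.
\label{interp}
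\end{equation}

For $r\subset s$, let $\varphi_r:\V_s\to\V_r$ be the linear map which identifies the letters $a$ and $a+1$ whenever $s_a\notin r$. It is onto and commutes with all $h_i$ and with $C$. The genuine component is
\[
\Y_s=\bigcap_{r\subsetneq s}\ker\varphi_r .
\]
By \eqref{interp} and continuity in $z$,
\begin{equation}
\varphi_r\,\Pb(x)=\Bigl(\Pb(x)+w(x)\sum_{k\in s\setminus r}t^{-k}\Bigr)\varphi_r .
\label{merge}
\end{equation}
In particular $T(x|z)$ preserves $\Y_s$.

For a permutation $\sigma$ of $\{1,\dots,L\}$ put $D(\sigma)=\{k\mid\sigma^{-1}(k+1)<\sigma^{-1}(k)\}$. Let $\beta(s)$ be the number of $\sigma$ with $D(\sigma)=s$. The next lemma is essentially in \cite{AKSS}. Appendix A gives a proof which also provides a basis that we need.

\begin{lemma}\label{lem-filt}
We have $\dim\Y_s=\beta(s)$. The space $\V_s$ has a filtration by intersections of the kernels of the $\varphi_r$, whose successive quotients are mapped isomorphically by the $\varphi_r$ onto the spaces $\Y_r$. Each $r\subset s$ occurs once.
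\end{lemma}

\section{Wronskian formulae for the eigenvalues}

Let $U$ be an $N$-dimensional space of polynomials of degree at most $L$, with a basis $f_1,\dots,f_N$. For $K=\{k_1<\dots<k_N\}$, let $p_K$ be the minor formed by the coefficients of $x^{k_1},\dots,x^{k_N}$, and put $|K|=\sum_ak_a$. Let $K^-(U)$ be the set of orders at $x=0$, and $K^+(U)$ the set of degrees, of the non-zero elements of $U$. Then $p_{K^\pm(U)}\ne0$, and $p_K=0$ unless $K^-(U)\le K\le K^+(U)$ componentwise. We introduce
\[
\X_s^\circ=\bigl\{U\bigm|K^-(U)=\{s_0,\dots,s_{N-1}\},\ K^+(U)=\{s_1,\dots,s_N\}\bigr\}
\]
and its closure $\X_s$ in the Grassmannian.

We use the following standard facts on intersections of opposite Schubert cells \cite{Br,Fu}. The variety $\X_s^\circ$ is smooth and irreducible of dimension $L$. The variety $\X_s$ is defined by the vanishing of all $p_K$ except those with $s_{a-1}\le k_a\le s_a$ for every $a$. Its degree is the number of chains
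\begin{equation}
\{s_0,\dots,s_{N-1}\}=K^{(0)}<K^{(1)}<\dots<K^{(L)}=\{s_1,\dots,s_N\}
\label{chain}
\end{equation}
of $N$-element sets in which each step raises one element by $1$.

Let $\sigma(i)$ be the new value of the element raised in the $i$-th step. The $a$-th element takes the values $s_{a-1}+1,\dots,s_a$ in this order. For $a<N$, it can reach $s_a$ only after the next element has moved to $s_a+1$. There is no other constraint. So the chains \eqref{chain} correspond bijectively to the permutations with $D(\sigma)=s$, and $\deg\X_s=\beta(s)$.

We write $\Cas(f_1,\dots,f_n)=\det(f_a(xt^{-l}))_{0\le l<n,\,1\le a\le n}$. For $0\le j\le N$, let $W_j(x)$ be the minor of $(f_a(xt^{-l}))_{0\le l\le N,\,1\le a\le N}$ without the row $l=j$. Thus $W_N=\Cas(f_1,\dots,f_N)$ and $W_0(x)=W_N(x/t)$. The Cauchy--Binet formula gives
\begin{equation}
W_j(x)=\sum_Kp_K\,\delta_K\,e_{N-j}(t^{-k_1},\dots,t^{-k_N})\,x^{|K|},\qquad
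\delta_K=\prod_{a<b}(t^{-k_b}-t^{-k_a}),
\label{CB}
\end{equation}
where $e_n$ is the elementary symmetric polynomial. Since $\delta_K\ne0$, the polynomial $W_N$ has order $|K^-(U)|$ at $0$ and degree $|K^+(U)|$.

Put $d=s_0+\dots+s_{N-1}$. On $\X_s$ each $P_j=x^{-d}W_j$ is a polynomial of degree at most $L$. For $U\in\X_s^\circ$ we normalize the basis so that $w_U:=P_N$ is monic. The coefficient of $x^L$ in $P_j$ is then $e_{N-j}(t^{-s_1},\dots,t^{-s_N})$. We define
\begin{equation}
P_U=P_{N-1},\qquad
\Lambda_U(x)=\frac{P_U(x)}{w_U(x/t)}=t^{-d}\,\frac{W_{N-1}(x)}{W_0(x)}.
\label{Lambda}
\end{equation}
Let $\W$ be the variety of monic polynomials $w$ of degree $L$ with $w(0)\ne0$.

\begin{lemma}\label{lem-degree}
The map $\X_s^\circ\to\W$, $U\mapsto w_U$, is finite and flat of degree $\beta(s)$.
\end{lemma}

\begin{proof}
By \eqref{CB}, $U\mapsto[P_N]$ is a linear projection $\X_s\to{\mathbb P}^L$ without base points. It is therefore finite of degree $\deg\X_s$. The preimage of $\W$ is $\X_s^\circ$. A finite map between smooth varieties of the same dimension is flat.
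\end{proof}

The {\em Wronskian equation} of the sector $s$ is
\begin{equation}
\Cas(f_1,\dots,f_N)=x^d(x-1)^L,\qquad {\rm span}(f_1,\dots,f_N)=U\in\X_s^\circ .
\label{Wr}
\end{equation}
Let $\A_s$ be its coordinate ring, that is, the ring of the scheme-theoretic fibre of $U\mapsto w_U$ over $(x-1)^L$. It has dimension $\beta(s)$. The multiplicity of a solution $U$ is the dimension of the local ring of $\A_s$ at $U$. Our first main result is the following.

\begin{theorem}\label{th-complete}
Suppose that $t\ne0$ is not a root of unity.
\begin{itemize}
\item[(i)] The coefficients of $P_U(x)$ generate $\A_s$. There is a linear isomorphism $\Y_s\simeq\A_s$ under which $T(x)$ becomes multiplication by $\Lambda_U(x)$.
\item[(ii)] The map $U\mapsto\Lambda_U$ is a bijection from the solutions of \eqref{Wr} onto the eigenvalues of $T$ on $\Y_s$. The multiplicity of $U$ is the algebraic multiplicity of $\Lambda_U$. Each $\Lambda_U$ has exactly one eigenvector in $\Y_s$, up to a scalar.
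\item[(iii)] The eigenvalues of $T$ on $\V_s$, with algebraic multiplicities, are
\begin{equation}
\Lambda_U(x)+\lambda^L\sum_{k\in s\setminus r}t^{L-k},
\label{all}
\end{equation}
where $r\subset s$ and $U$ runs over the solutions of the Wronskian equation of the sector $r$, counted with multiplicity.
\end{itemize}
\end{theorem}

We prove this in Appendix C.1. By \eqref{logder}, the eigenvalue of $H$ which belongs to \eqref{all} is $(1-t)\Lambda_U'(1)/\Lambda_U(1)$.

Let $\X_s^*\subset\X_s^\circ$ be the set of spaces which have a basis of the form
\begin{equation}
f_a(x)=x^{s_{a-1}}\phi_a(x),\qquad \deg\phi_a=m_a,\qquad \phi_a(0)\ne0 .
\label{ribbon}
\end{equation}
It is the open subset where $p_{K_a}\ne0$ for all the sets $K_a=\{s_0,\dots,s_N\}\setminus\{s_a\}$, $0\le a\le N$. Indeed, for a basis \eqref{ribbon} these minors are products of extreme coefficients. Conversely, a count of dimensions shows that each $U\in\X_s^\circ$ contains some $f_a\ne0$ with exponents in $[s_{a-1},s_a]$. If its coefficient at $s_{a-1}$ vanishes then $p_{K_a}=0$, and if its coefficient at $s_a$ vanishes then $p_{K_{a-1}}=0$.

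Our second main result contains the conjecture (A).

\begin{theorem}\label{th-simple}
For each $L$ there is a finite set $E_L\subset\C$ such that the following hold for $t\notin E_L$ and for every sector $s$.
\begin{itemize}
\item[(i)] $T$ has $\dim\V_s$ distinct eigenvalues on $\V_s$, and $H$ is diagonalizable on $\V_s$.
\item[(ii)] If moreover $t\ne0$ is not a root of unity, then \eqref{Wr} has exactly $\dim\Y_s$ solutions. They are simple and lie in $\X_s^*$.
\end{itemize}
\end{theorem}

We prove this in Appendix C.2.

For example, take $L=N=2$. The only solution of \eqref{Wr} has $f_1=x-u$ with $u=2/(1+t)$, and
\[
\Lambda_U(x)=\frac{x-u}{x-tu}+O(\lambda^2).
\]
This gives $C=-1$ and $H=-2(1+t)$, which are the eigenvalues on $|12\rangle-|21\rangle$.

\section{Baxter equations and the nested Bethe ansatz}

A determinant with two equal columns vanishes. Hence every $f\in U$ satisfies the Baxter equation
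\begin{equation}
\sum_{j=0}^N(-1)^jP_j(x)\,f(xt^{-j})=0 .
\label{Baxter}
\end{equation}

Choose a basis with $\deg f_a=s_a$, and put $F_0=1$ and $F_a=\Cas(f_1,\dots,f_a)$. Up to a constant, $F_a=x^{s_0+\dots+s_{a-1}}Q_a$, where $Q_a$ is monic of degree $s_a$ and $Q_N=w_U$. The zeros of $Q_1,\dots,Q_{N-1}$ are the Bethe roots. They are all non-zero when $U\in\X_s^*$.

Let $(\tau f)(x)=f(x/t)$. The operator $f\mapsto\Cas(f_1,\dots,f_a,f)/F_a$ is monic of order $a$ in $\tau$ and kills $f_1,\dots,f_a$. By induction on $a$ it equals
\[
(\tau-\chi_a)\cdots(\tau-\chi_1),\qquad
\chi_a(x)=\frac{F_a(x/t)\,F_{a-1}(x)}{F_a(x)\,F_{a-1}(x/t)}.
\]
For $a=N$, the coefficient of $\tau^{N-1}$ is $-W_{N-1}/W_N$. We obtain the eigenvalue formula of the nested Bethe ansatz,
\begin{equation}
\Lambda_U(x)=\frac{w_U(x)}{w_U(x/t)}\sum_{a=1}^Nt^{-s_{a-1}}\,
\frac{Q_a(xt^{a-N-1})\,Q_{a-1}(xt^{a-N})}{Q_a(xt^{a-N})\,Q_{a-1}(xt^{a-N-1})}.
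\label{DVF}
\end{equation}

Put $\widetilde F_a=\Cas(f_1,\dots,f_{a-1},f_{a+1})$. The Jacobi identity reads
\[
F_a(x)\widetilde F_a(x/t)-F_a(x/t)\widetilde F_a(x)=F_{a+1}(x)F_{a-1}(x/t).
\]
Let $u\ne0$ be a zero of $Q_a$. We set $x=u$ and $x=tu$ and eliminate $\widetilde F_a(u)$. The result is the Bethe equation
\begin{equation}
t^{m_a}Q_{a-1}(u)\,Q_a(u/t)\,Q_{a+1}(tu)+Q_{a-1}(u/t)\,Q_a(tu)\,Q_{a+1}(u)=0 .
\label{BAE}
\end{equation}

The eigenvalues \eqref{all} with $r\ne s$ also have the form \eqref{DVF} of the sector $s$, with some Bethe roots equal to zero. To see this, take a basis $f_b$ of $U$ with $\deg f_b=r_b$, and put $M=\prod_{k\in s\setminus r}(\tau-t^{-k})$. Solve $M\hat f_b=f_b$ by a combination of the $x^l$ with $l\le r_b$ and the $x^k\log x$ with $k\in s\setminus r$, $k<r_b$. Arrange the $N$ functions $\hat f_b$ and $x^k$ $(k\in s\setminus r)$ by degree, and define the $F_a$ from them. Row operations give
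\[
\Cas(x^k,\psi_1,\dots,\psi_n)=x^k\Cas\bigl((\tau-t^{-k})\psi_1,\dots,(\tau-t^{-k})\psi_n\bigr).
\]
So the logarithms disappear from each $F_a$. It is a polynomial of degree $s_1+\dots+s_a$ divisible by $x^{s_0+\dots+s_{a-1}}$, and $Q_N=w_U$. The monic annihilator of these $N$ functions is the monic annihilator of $U$ composed with $M$. Hence \eqref{DVF} now produces \eqref{all}, and \eqref{BAE} follows as before.

\section{The totally asymmetric case}

For a basis \eqref{ribbon}, the minor $p_K$ is the product over $a$ of the coefficient of $x^{k_a}$ in $f_a$. The substitution $f_a(x)\to f_a(xt^{1-a})$ therefore shows that the rescaling $p_K\to t^{-\sum_a(a-1)k_a}p_K$ preserves $\X_s^*$, and hence $\X_s$. After this rescaling, \eqref{Wr} and \eqref{Lambda} become
\begin{equation}
\sum_Kp_K\,\omega_K\,x^{|K|-d}=(x-1)^L,\qquad
\Lambda_U=\frac1{(x-t)^L}\sum_Kp_K\,\omega_K\,x^{|K|-d}\sum_{a=1}^Nt^{L-k_a},
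\label{rescaled}
\end{equation}
where $\omega_K=\prod_{a<b}(1-t^{k_b-k_a})$.

For $|t|<1$ no $\omega_K$ vanishes, so the proof of Lemma \ref{lem-degree} applies also at $t=0$. The first equation thus cuts out a finite linear section of $\X_s$ which lies in $\X_s^\circ$. Its points, counted with multiplicity, depend continuously on $t$. The space $\Y_s$ and the filtration in Lemma \ref{lem-filt} do not depend on $t$. Letting $t\to0$ in Theorem \ref{th-complete}, we obtain the following.

\begin{corollary}\label{cor-tasep}
For $t=0$, the eigenvalues of $T$ on $\Y_s$, with algebraic multiplicities, are the functions $\sum_{K\ni L}p_K\,x^{|K|-d-L}$. Here $(p_K)$ runs, with multiplicity, over the $\beta(s)$ solutions on $\X_s$ of $\sum_Kp_K\,x^{|K|-d}=(x-1)^L$. The spectrum on $\V_s$ is the union of the spectra on the $\Y_r$, $r\subset s$.
\end{corollary}

On $\X_s^*$, with monic $\phi_a$, this equation takes the three-term form
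\[
Q_0=1,\quad Q_1=\phi_1,\quad Q_{a+1}=\phi_{a+1}Q_a-\phi_{a+1}(0)\,x^{m_a}Q_{a-1},\quad Q_N=(x-1)^L,
\]
and the eigenvalue is $x^{-s_{N-1}}Q_{N-1}(x)$. For $N=2$ one recovers the known decoupled form of the Bethe equations \cite{GS}.

\section{Discussions}

Theorem \ref{th-complete} and Corollary \ref{cor-tasep} give the whole spectrum for all unequal rates. Theorem \ref{th-complete} also says when $T$ fails to be diagonalizable on $\Y_s$: this happens exactly when \eqref{Wr} has a multiple solution. We have not determined the exceptional set $E_L$. In particular we make no claim of diagonalizability at $t=0$.

For generic $t$, the Bethe roots of the genuine eigenvalues are finite and non-zero, and they satisfy \eqref{BAE}. We have not shown that the two terms of \eqref{BAE} are then separately non-zero, or that the roots of each $Q_a$ are distinct. Questions of this kind remain if one wants to state (B) without the Wronskian equation.

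Another conjecture of \cite{AKSS} says that the spectral gap is attained in a sector with $N=2$. By Theorem \ref{th-complete}, it is now an inequality for the numbers $(1-t)\Lambda_U'(1)/\Lambda_U(1)$ attached to the solutions of \eqref{Wr}.

\appendix
\section{Representations of the affine Hecke algebra}

The action of the affine Hecke algebra in the multi-species ASEP is well known (cf.\ \cite{CGW}). The computations with weight vectors below are those of the seminormal form \cite{We,Ram}.

We write $z\to\infty$ for the limit in which all the ratios $z_i/z_{i+1}$ tend to $0$. By \eqref{R} and \eqref{S},
\begin{equation}
J_i:=\lim_{z\to\infty}t^{1-i}S_i=t^{1-i}g_{i-1}\cdots g_1\,C\,g_{L-1}^{-1}\cdots g_i^{-1}.
\label{J}
\end{equation}
The $J_i$ commute, and $J_{i+1}=t^{-1}g_iJ_ig_i$. The limit of \eqref{exchange} shows that $g_i$ commutes with $J_j$ for $j\ne i,i+1$. Together with the relations among the $g_i$, these are the defining relations of the affine Hecke algebra $\mathcal H$. They imply
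\begin{equation}
g_iJ_i-J_{i+1}g_i=J_ig_i-g_iJ_{i+1}=(t-1)J_{i+1}.
\label{Bern}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem-filt}]
We have $g^{-1}|\alpha\beta\rangle=|\beta\alpha\rangle$ for $\alpha\le\beta$, and $g|\alpha\beta\rangle=|\beta\alpha\rangle$ for $\alpha\ge\beta$. Hence the non-decreasing word $v$ satisfies $J_iv=t^{1-i}v$. A word with $n$ inversions is obtained from $v$ by $n$ of the operators $g_j^{-1}$. A shorter product of the $g_j^{\pm1}$ gives only words with fewer inversions.

By \eqref{Bern}, the $J_i$ are therefore triangular with respect to the number of inversions. The diagonal entry of $J_i$ at a word is $t^{1-\sigma(i)}$, where $\sigma(i)$ is the position of its $i$-th letter after sorting, equal letters being kept in order. The permutations which occur are those with $D(\sigma)\subset s$, each once. So $\V_s$ has a basis $v_\sigma$ with
\begin{equation}
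J_iv_\sigma=t^{1-\sigma(i)}v_\sigma,\qquad D(\sigma)\subset s .
\label{weights}
\end{equation}

The map $\varphi_r$ is onto and commutes with the $J_i$. Its kernel is thus spanned by the $v_\sigma$ with $D(\sigma)\not\subset r$, and
\[
\Y_s={\rm span}\{v_\sigma\mid D(\sigma)=s\}.
\]
List the subsets of $s$ as $r^{(1)},r^{(2)},\dots$ by increasing size. The spaces $\bigcap_{i\le j}\ker\varphi_{r^{(i)}}$ form the required filtration.
\end{proof}

\begin{lemma}\label{lem-unitary}
Let $t=e^{i\gamma}$ with $0<\gamma<2\pi/L$, not a root of unity. Then $\Y_s$ has a positive definite Hermitian form for which the coefficients of $\Pb(x)$ at $z=(1,\dots,1)$ are normal operators.
\end{lemma}

\begin{proof}
Suppose that $D(\sigma)=s$ and that $n=\sigma(i+1)-\sigma(i)$ satisfies $|n|\ge2$. Let $\sigma'$ be obtained by exchanging $\sigma(i)$ and $\sigma(i+1)$. Put
\[
c=\frac{1-t}{1-t^n},\qquad c'=\frac{1-t}{1-t^{-n}},\qquad v'=(g_i-c)v_\sigma .
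\]
By \eqref{Bern}, $v'$ is a multiple of $v_{\sigma'}$. It is non-zero, because
\[
(g_i-c')(g_i-c)=t+cc'=\frac{(t^{n+1}-1)(t^n-t)}{(1-t^n)^2}\ne0 .
\]
The permutations with $D(\sigma)=s$ are the linear extensions of a poset, so any two are joined by such exchanges. Hence $\Y_s$ is an irreducible $\mathcal H$-module.

Since $|t|=1$, the assignment $g_i\mapsto g_i^{-1}$, $J_i\mapsto J_i^{-1}$ extends to an antilinear anti-automorphism of $\mathcal H$. It makes the conjugate dual of $\Y_s$ an irreducible module with the same weights. Both modules are quotients of the module induced from one weight \eqref{weights}. That weight has distinct entries, so it occurs only once in the induced module. The induced module therefore has a unique irreducible quotient.

It follows that $\Y_s$ has a non-degenerate sesquilinear form preserved by all $g_i$ and $J_i$. The $v_\sigma$ are orthogonal. From $g_iv_\sigma=cv_\sigma+v'$ we get
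\[
(v',v')=(1-|c|^2)(v_\sigma,v_\sigma),\qquad
|c|=\frac{\sin(\gamma/2)}{\sin(|n|\gamma/2)}<1 ,
\]
since $2\le|n|\le L-1$. We scale the form so that one $v_\sigma$ has norm $1$. It is then positive definite.

By \eqref{J}, $C$ is unitary. For real $u$, the operator $\Rc_i(u)$ is a function of $g_i$ with eigenvalues among $1$ and $(u-t)/(1-tu)$, so it is unitary too. Thus for distinct positive $z_i$ the $S_i$ are commuting unitary operators. By \eqref{interp} the coefficients of $\Pb(x)$ are normal, and this persists as $z\to(1,\dots,1)$.
\end{proof}

For commuting $y_1,\dots,y_L$ and distinct $z_i$, define
\begin{equation}
{\mathcal D}(\mu;y)=\frac{\det\bigl(z_i^k(1-\mu t^{-k}y_i)\bigr)}{\det(z_i^k)}
=\sum_{I\subset\{1,\dots,L\}}(-\mu)^{|I|}B_I\prod_{i\in I}y_i ,
\label{Dmu}
\end{equation}
where $1\le i\le L$ and $0\le k<L$ in the determinants. The Vandermonde formula gives
\begin{equation}
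B_I=t^{-\binom{|I|}2}\prod_{i\in I,\,j\notin I}\frac{z_i/t-z_j}{z_i-z_j},\qquad
\lim_{z\to\infty}B_I=\prod_{i\in I}t^{1-i}.
\label{BI}
\end{equation}
The following identity is a form of the relation between Cherednik and Macdonald operators \cite{Ch}, or of the quantum-classical duality \cite{BLZZ}.

\begin{lemma}\label{lem-RS}
On $\V_s$ we have ${\mathcal D}(\mu;S_1,\dots,S_L)=\prod_{n=0}^{L-1}(1-\mu t^{-n})$.
\end{lemma}

\begin{proof}
Let $z'$ and $z''$ be two orderings of the entries of $z$. Write $\Rc(z''\leftarrow z')$ for the product of the intertwiners \eqref{exchange} along a sequence of adjacent exchanges from $z'$ to $z''$. By \eqref{YBE} it does not depend on the sequence.

Let $\rho$ move the last entry $\zeta$ of an ordering to the front. Formula \eqref{S} for $i=L$ says that $T(\zeta|z')=\Rc(z'\leftarrow\rho z')\,C$. By \eqref{exchange} and induction, the product of the $T(\zeta|z')$ over the last $k$ entries $\zeta$ of $z'$ equals $\Rc(z'\leftarrow\rho^kz')\,C^k$.

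Given $I$ with $|I|=k$, obtain $z'$ from $z$ by moving the $z_i$, $i\in I$, to the end. Then
\[
\prod_{i\in I}S_i=\Rc(z\leftarrow\rho^kz')\,C^k\,\Rc(z'\leftarrow z).
\]
Along shortest sequences, the right side contains one factor $\Rc(z_j/z_i)$ for each pair $i\in I$, $j\notin I$, and no other factor $\Rc$. The poles of these factors are cancelled by the numerator of $B_I$.

So ${\mathcal D}(\mu;S)$ has at most simple poles at $z_i=z_j$. There $S_i=S_j$, and the numerator in \eqref{Dmu} has two equal rows. Thus ${\mathcal D}(\mu;S)$ is a polynomial in $z$. It is homogeneous of degree $0$, hence constant. Its limit for $z\to\infty$ is $\prod_i(1-\mu J_i)$, and \eqref{weights} finishes the proof.
\end{proof}

\section{Lemmas on the determinants}

Let $\W'\subset\W$ be the open set where $w(x)$ and $w(tx)$ are coprime. It contains $(x-1)^L$. The first lemma is a scalar version of the reconstruction of fused transfer matrices used in \cite{MN}.

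\begin{lemma}\label{lem-gen}
The coordinate ring of the preimage of $\W'$ in $\X_s^\circ$ is generated over the coordinate ring of $\W'$ by the coefficients of $P_U$. In particular, $w_U\in\W'$ and $P_U$ determine $U$.
\end{lemma}

\begin{proof}
Let $[i,j]$ be the minor of $(f_a(xt^{-l}))_{-1\le l\le N}$ without the rows $i$ and $j$. Then $[-1,j]=W_j(x)$ and $[j,N]=W_{j+1}(tx)$. For $0\le j\le N-2$ we have the Pl\"ucker identity
\[
[-1,j]\,[N-1,N]-[-1,N-1]\,[j,N]+[-1,N]\,[j,N-1]=0 .
\]
Since $x$ is invertible modulo $w_U$, it gives
\[
P_j(x)\,w_U(tx)\equiv P_U(x)\,P_{j+1}(tx)\pmod{w_U(x)}.
\]
Over $\W'$ the factor $w_U(tx)$ is invertible modulo $w_U(x)$. The coefficient of $x^L$ in $P_j$ is a constant. By descending induction, the coefficients of all $P_j$ lie in the subring in question.

The coordinate ring of $\X_s^\circ$ is generated by $w_U(0)^{-1}$ and the coefficients of the echelon basis $x^{s_a}+\sum_kc_{ak}x^k$, where $k<s_a$ and $k\notin\{s_1,\dots,s_N\}$. Insert this basis in \eqref{Baxter} and take the coefficient of $x^{L+k}$. This expresses $c_{ak}\prod_b(t^{-s_b}-t^{-k})$ as a polynomial in the $c_{al}$ with $l>k$ and the coefficients of the $P_j$. The product is non-zero, so all $c_{ak}$ lie in the subring.
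\end{proof}

Let $w_U\in\W'$. Then $\Lambda_U$ defines a class modulo $w_U$. On polynomials $f$ of degree less than $L$ we define the operator
\[
(\Lx_Uf)(x)=\Lambda_U(x)f(x/t)\bmod w_U(x).
\]

\begin{lemma}\label{lem-Lax}
Let $U\in\X_s^*$ and $w_U\in\W'$.
\begin{itemize}
\item[(i)] The eigenvalues of $\Lx_U$ are $t^{-n}$, $0\le n<L$. The eigenvector for $t^{-n}$ has a non-zero constant term if and only if $n\in s\cup\{0\}$.
\item[(ii)] If $w_U$ has distinct zeros $z_i$ and $y_i=\Lambda_U(z_i)$, then ${\mathcal D}(\mu;y)=\prod_{n=0}^{L-1}(1-\mu t^{-n})$.
\end{itemize}
\end{lemma}

\begin{proof}
For $N=1$ we have $\Lambda_U=1$, and (i) is clear. Let $N\ge2$ and take a basis \eqref{ribbon}. Fix $a$, and let $F$ be the determinant $\Cas$ of the $f_b$ with $b\ne a$. Let $F^\sharp$ be the minor of $(f_b(xt^{-l}))_{0\le l\le N}$ without the column $a$ and the rows $0$ and $N-1$. The Pl\"ucker identity for the rows $0,N-1,N$ is
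\[
W_0(x)F(x)-W_{N-1}(x)F(x/t)+W_N(x)F^\sharp(x)=0 .
\]
Hence the Laurent polynomial $G_a=x^{-d}F$ satisfies $G_a(x)\equiv\Lambda_U(x)G_a(x/t)$ modulo $w_U$.

The lowest exponent of $G_a$ is exactly $-s_{a-1}$, and the highest is $L-s_a$. For $s_{a-1}\le n<s_a$, the product $x^nG_a$ is therefore a polynomial of degree less than $L$. It is an eigenvector of $\Lx_U$ with eigenvalue $t^{-n}$, and its constant term is non-zero only for $n=s_{a-1}$. As $a$ varies, this accounts for $L$ distinct eigenvalues and proves (i).

Evaluating $(1-\mu\Lx_U)x^k$ at the points $z_i$ shows that $\det(1-\mu\Lx_U)={\mathcal D}(\mu;y)$. This proves (ii).
\end{proof}

For the last lemma we need a result on the ordinary Wronskian. Identify $K=\{k_1<\dots<k_N\}$ with the partition $(k_N-N+1,\dots,k_2-1,k_1)$. Let $\nu$ be a partition of $n$ with at most $N$ parts, and let $c_1,\dots,c_n\in\C$. For each partition $\mu$ put
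\[
b^\mu(c)=\sum_{X\subset\{1,\dots,n\},\ |X|=|\mu|}\alpha_X^\mu\prod_{i\notin X}c_i,\qquad
\alpha_X^\mu=\sum_{\pi\in{\mathfrak S}_X}\chi^\mu(\pi)\,\pi ,
\]
where $\chi^\mu$ is the irreducible character of the symmetric group.

\begin{theorem}[{\cite[Theorem 1.3]{KP}}]\label{th-KP}
The elements $b^\mu(c)$ commute. Their joint eigenvalues on the irreducible ${\mathfrak S}_n$-module of shape $\nu$ are precisely the suitably normalized Pl\"ucker vectors, in the basis $x^k/k!$, of the spaces $U$ with $K^+(U)=\nu$ and with ordinary Wronskian proportional to $\prod_i(x+c_i)$.
\end{theorem}

\begin{lemma}\label{lem-star}
If $t$ is sufficiently close to $1$, all solutions of \eqref{Wr} lie in $\X_s^*$.
\end{lemma}

\begin{proof}
Let $\eta$ and $\nu$ be the partitions of $\{s_0,\dots,s_{N-1}\}$ and $\{s_1,\dots,s_N\}$. Suppose that the lemma fails. Then there is a partition $\mu$, equal to some $K_a$, and a sequence of solutions with $t\to1$ and $p_\mu=0$. A subsequence converges in $\X_s$.

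As $t\to1$, the quotient $W_N/(t^{-1}-1)^{N(N-1)/2}$ tends to $x^{N(N-1)/2}$ times the ordinary Wronskian. So the limit space has Wronskian proportional to $x^{|\eta|}(x-1)^L$, and it lies in $\X_s^\circ$. Replacing $x$ by $-x$, we obtain $U\in\X_s^\circ$ with $p_\mu(U)=0$ and Wronskian proportional to $x^{|\eta|}(x+1)^L$.

Apply Theorem \ref{th-KP} with $c=(0,\dots,0,c_1',\dots,c_L')$ and all $c_i'>0$. Let $X_0$ be the set of the first $|\eta|$ indices. Each $\alpha^\mu_X$ acts as a positive multiple of an orthogonal projection. Thus
\[
\ker b^\mu(c)=\bigcap_{X\supset X_0}\ker\alpha^\mu_X,\qquad
{\rm im}\,b^\eta(c)={\rm im}\,\alpha^\eta_{X_0},
\]
and neither space depends on $c'$. Their intersection contains the eigenvector which belongs to $U$, so it is non-zero.

For every positive $c'$, this intersection is invariant under all the commuting operators of Theorem \ref{th-KP}. It therefore contains a joint eigenvector. We get a space $U'$ with $K^+(U')=\nu$, $p_\eta\ne0$, $p_\mu=0$, and Wronskian proportional to $x^{|\eta|}\prod_i(x+c_i')$. The order of the Wronskian at $0$, together with $p_\eta\ne0$, gives $K^-(U')=\eta$. So $U'\in\X_s^\circ\setminus\X_s^*$.

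The Wronskians of the points of $\X_s^\circ\setminus\X_s^*$ are then Zariski dense in an $L$-dimensional space. This is impossible, since that variety has dimension at most $L-1$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{th-complete}}

{\it (1) Widely separated inhomogeneities.}
We show that for all $z$ in a non-empty open subset $\Omega\subset(\C^\times)^L$, the operator $\Pb(x)$ has $\beta(s)$ distinct eigenvalues on $\Y_s$, and that they are the $P_U$ with $w_U=\prod_i(x-z_i)$. Labelling such a fibre by chains is an idea from \cite{EG}.

Take a sequence $z\to\infty$ and points $U$ in the corresponding fibres. Pass to a subsequence such that, for each $i$, the spaces $\{f(z_ix)\mid f\in U\}$ converge to some $U_i\in\X_s$. For $U_i$ the determinant $W_N$ is proportional to $x^{d+i-1}(x-1)$. So $K^+(U_i)$ arises from $K^-(U_i)$ by raising one element $k$ to $k+1$, and these two sets carry the only non-zero Pl\"ucker coordinates of $U_i$.

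The last expression in \eqref{Lambda} is compatible with rescaling $x$. Evaluating it for $U_i$ at $x=1$ by \eqref{CB}, we find
\begin{equation}
\lim\Lambda_U(z_i)=t^{-d}\,\frac{t^{-k-1}-t^{-k}}{t^{-(d+i-1)}(t^{-1}-1)}=t^{i-1-k}.
\label{limit}
\end{equation}

Rescaling $x$ multiplies all $p_K$ with the same $|K|$ by the same factor. Among the $p_K(U)$ with $|K|=d+i$, the one with $K=K^+(U_i)$ dominates all the others, and so does the one with $K=K^-(U_{i+1})$. Hence these two sets coincide, and we have a chain \eqref{chain}. Let $\sigma$ be its permutation. Then $D(\sigma)=s$, and \eqref{limit} says that $t^{1-i}\Lambda_U(z_i)\to t^{1-\sigma(i)}$.

Now consider the system
\begin{equation}
{\mathcal D}(\mu;y)=\prod_{n=0}^{L-1}(1-\mu t^{-n})\qquad\text{for all }\mu
\label{system}
\end{equation}
in the unknowns $\xi_i=t^{1-i}y_i$. By \eqref{BI}, its coefficients are analytic in the ratios $z_i/z_{i+1}$ near $0$. At $0$ it becomes $e_k(\xi)=e_k(1,t^{-1},\dots,t^{1-L})$ for $1\le k\le L$. The solutions $\xi^\sigma=(t^{1-\sigma(i)})_i$ of this limit have distinct entries, so its Jacobian at them is non-zero. For small ratios, \eqref{system} therefore has exactly one solution in a fixed small neighbourhood of each $\xi^\sigma$.

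By \eqref{J}, \eqref{weights} and Lemma \ref{lem-RS}, the joint eigenvalues of the $S_i$ on $\Y_s$ are exactly these solutions for $D(\sigma)=s$. In particular they are distinct.

Let $\Omega$ be the set of $z$ with sufficiently small ratios for which $w\in\W'$ and the fibre consists of $\beta(s)$ distinct points of $\X_s^*$. By Lemma \ref{lem-degree} it is open and non-empty. Let $z\in\Omega$ and let $U$ be in the fibre. The numbers $y_i=\Lambda_U(z_i)$ solve \eqref{system} by Lemma \ref{lem-Lax}. By the argument with subsequences above, the corresponding $\xi$ is close to some $\xi^\sigma$ with $D(\sigma)=s$. So the $y_i$ form a joint eigenvalue of the $S_i$ on $\Y_s$.

The coefficient of $x^L$ in $P_U$ is $\kappa_s$. By \eqref{interp}, $P_U$ is thus an eigenvalue of $\Pb$ on $\Y_s$. Different $U$ give different $P_U$ by Lemma \ref{lem-gen}. There are $\beta(s)=\dim\Y_s$ of them, so they exhaust the spectrum.

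\medskip\noindent
{\it (2) The homogeneous chain.}
Let $\mathcal O$ be the ring of rational functions of $z$ which are regular at $(1,\dots,1)$. Its subring $A$ of symmetric functions is the local ring of $\W'$ at $(x-1)^L$. By \eqref{YBE}, the operators
\[
\Psi(z)\mapsto\Rc_i(z_i/z_{i+1})\,\Psi(\dots,z_{i+1},z_i,\dots)
\]
define an action of ${\mathfrak S}_L$ on ${\mathcal O}\otimes\Y_s$. It commutes with $\Pb(x)$ by \eqref{exchange}. Since $\Rc_i(1)=1$, it does not change the value at $(1,\dots,1)$.

Averaging a basis of $\Y_s$ over this action gives an invariant $\mathcal O$-basis of ${\mathcal O}\otimes\Y_s$. In this basis the coefficients of $\Pb(x)$ are commuting matrices over $A$. They act on the free module ${\mathcal M}=A^{\beta(s)}$. If $\mathfrak m$ is the maximal ideal of $A$, then ${\mathcal M}/\mathfrak m{\mathcal M}$ is $\Y_s$ with its homogeneous transfer matrix.

Let $B=\C[\X_s^\circ]\otimes_{\C[\W]}A$. It is a localization of $\C[\X_s^\circ]$, hence a regular domain. By Lemma \ref{lem-degree} it is free of rank $\beta(s)$ over $A$. So it is semilocal, and $B/\mathfrak mB=\A_s$. By Lemma \ref{lem-gen} it is generated over $A$ by the coefficients of $P_U$.

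Take a polynomial relation over $A$ among these generators. By step (1), the coefficients of $\Pb$ satisfy it at generic points of $\Omega$. Since $\Omega$ is Zariski dense, they satisfy it identically. Hence $\mathcal M$ is a $B$-module on which $P_U$ acts as $\Pb$.

As $\mathcal M$ is free over $A$, it is a maximal Cohen--Macaulay module over the regular ring $B$. By the Auslander--Buchsbaum formula it is projective. Its rank is $1$, because $\mathcal M$ and $B$ have the same rank over $A$. A projective module of constant rank over a semilocal ring is free. So ${\mathcal M}\simeq B$, and reduction modulo $\mathfrak m$ proves (i).

The bijection and the multiplicities in (ii) follow from (i). The eigenspace for $\Lambda_U$ is the socle of the local ring of $\A_s$ at $U$. This ring is a complete intersection, so its socle has dimension $1$. Finally, (iii) follows from (ii), Lemma \ref{lem-filt} and \eqref{merge}, since $w(x)/w(x/t)=t^L\lambda^L$ for $w=(x-1)^L$. \qed

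\subsection{Proof of Theorem \ref{th-simple}}

Choose $t_0=e^{i\gamma}$, not a root of unity, with $\gamma>0$ so small that Lemmas \ref{lem-unitary} and \ref{lem-star} apply to all sectors of length $L$. We first take $t=t_0$ and $w=(x-1)^L$.

By Theorem \ref{th-complete}(i) and Lemma \ref{lem-unitary}, each $\A_r$ is isomorphic to an algebra generated by commuting normal operators. It has therefore no non-zero nilpotent element. So all solutions of the Wronskian equations are simple, and there are $\dim\V_s$ different pairs $(r,U)$ in \eqref{all}.

The eigenvalue of $\Pb$ for the pair $(r,U)$ is $P_U+(\kappa_s-\kappa_r)w$. Its class modulo $w$ determines the operator $\Lx_U$. By Lemma \ref{lem-star} we have $U\in\X_r^*$, so $\Lx_U$ determines $r$ by Lemma \ref{lem-Lax}(i). The eigenvalue then determines $P_U$, and hence $U$ by Lemma \ref{lem-gen}. Thus the eigenvalues of $T$ on $\V_s$ are distinct at $t=t_0$.

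The discriminant of the characteristic polynomial of $T$ on $\V_s$ is a polynomial in $\lambda$ and $t$. We have shown that it is non-zero. So it vanishes identically in $\lambda$ for only finitely many $t$. For any other $t$, the matrix $T$ has distinct eigenvalues at some value of $\lambda$. The matrix $H$ commutes with it, and is therefore diagonalizable. This proves (i).

The number and simplicity of the solutions in (ii) follow from (i) and Theorem \ref{th-complete}(ii). For the last assertion, consider the cofinite set of $t\ne0$ for which all $\delta_K\ne0$. Over it, the pairs $(t,U)$ such that $U\in\X_s$, $W_N$ is proportional to $x^d(x-1)^L$, and some $p_{K_a}(U)=0$ form a Zariski closed set. Since $\X_s$ is projective, the projection of this set to the $t$-line is closed. It does not contain $t_0$, so it is finite. We take for $E_L$ the union, over all sectors, of the finite sets excluded above. \qed

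\end{document}
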